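\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,cite,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\mN}{\mathsf{N}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\rc}{\mathsf{c}}
\newcommand{\ro}{\mathsf{o}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Pin}{\mathcal{P}_{\mathrm{in}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\poly}{\mathrm{poly}}
\allowdisplaybreaks

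\title{The Capacity Region of Connected Networks\\ with Non-Signaling Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capacity with non-signaling (NS) assistance has recently been found for the point to point channel with state, the broadcast channel and the multiple access channel. We find the capacity region of a general discrete memoryless network. The network may have any number of nodes, relaying and feedback, any pattern of message demands and side information, and correlated states known non-causally at different nodes. The only hypothesis is a connectivity condition, which generic channel laws satisfy. The region is single-letter and has no auxiliary variables. It is the directed cut-set bound of Kamath and Kim, extended to states and minimized over couplings of the receivers. Special cases include the $K$-user interference channel, index coding, where the acyclic subgraph bound is achieved, and the relay and two-way channels, where the cut-set bound is achieved. Virtual signaling of channel state information is shown to fail when the state is not known to all transmitters. For every network, connected or not, we also find the exact set of rates at which the probability of success need not decay exponentially. A four-node example shows that the capacity formula can fail without connectivity.
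\end{abstract}

\section{Introduction}
A resource shared by distant parties is \emph{non-signaling} (NS) if it gives them no means of communicating. Shared randomness and quantum entanglement are examples. Combined with a classical network, such a resource can nevertheless raise the rates that the network supports. The NS-assisted capacity region is the limit of all gains of this kind, and in particular of the gains from entanglement. How does it depend on the network? Does it have a computable description for the many networks whose classical capacity is unknown?

For a point to point channel there is no gain \cite{Matthews}. Gains were exhibited for interference channels by Quek and Shor \cite{QS}, for multiple access channels (MAC) by Fawzi and Ferm\'e \cite{FF}, and for broadcast channels (BC) by Yao and Jafar \cite{YJdof}. Our starting point is \cite{YJ}, where Yao and Jafar proved that a point to point channel with non-causal channel state information at the transmitter (CSIT) has NS-assisted capacity $\max I(X;Y\mid S)$, as though the receiver knew the state. They named this effect \emph{virtual signaling of CSIT}. They asked whether Sato's bound \cite{Sato} is the NS-assisted capacity region of the BC, and proposed the BC with side information, including index coding, as a further problem. They have since treated causal CSIT \cite{YJcausal}, proved that Sato's bound is tight for the $K$-user BC \cite{YJBC}, and found the region of the $K$-sender MAC \cite{YJMAC}. To our knowledge the last two are the most general capacity theorems available. Each concerns one hop with a single transmitter or a single receiver, without state or side information. For the relay channel, Mizrahi and Pereg \cite{MP} showed that the cut-set bound remains an upper bound under entanglement assistance.

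Our main result (Theorem \ref{thm:main}) gives the NS-assisted capacity region of every connected discrete memoryless network with distributed non-causal state information. There is one inequality for each ordered partition of the nodes. Without state, its right side is the directed cut-set expression that Kamath and Kim \cite{KK} introduced as an outer bound for classical codes, minimized over couplings of the receivers. The capacity formulas for the channel with state \cite{YJ}, the BC \cite{YJBC} and the MAC \cite{YJMAC} are special cases. New cases include the interference channel, the BC with state and side information, the MAC with distributed CSIT, the relay channel and the two-way channel (Corollaries \ref{cor:IC}--\ref{cor:cut}).

We then ask what survives without connectivity. For every network, the same inequalities, without the minimization and with arbitrary input distributions, describe exactly the rates attainable with probability of success $2^{-o(n)}$ (Theorem \ref{thm:sub}). For vanishing error we settle networks of independent links (Corollary \ref{cor:wired}), and show that the formula of Theorem \ref{thm:main} does not extend to all networks (Theorem \ref{thm:general}). The vanishing-error region of an arbitrary network that is not connected remains open.

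The main difficulty is achievability. We start from the \emph{authentication} idea of \cite{YJcausal,YJBC}: the box supplies random channel inputs, and releases a message to a user whose channel output is jointly typical with them. Such a box signals slightly. In \cite{YJBC,YJMAC} the signaling is cancelled by constructions specific to each network, in \cite{YJMAC} by mixing in a second distribution with small weight. We use two tools that work for all networks. The first is a completion lemma (Lemma \ref{lem:complete}), which makes an approximately NS multi-round box exactly NS at a cost that is independent of the alphabets. It is related to work on relaxed NS strategies for multi-prover games \cite{LW,HY,HK}, especially the conversions of Holden and Kalai, whose loss depends only on the number of provers. Here the loss has to tend to zero. The second tool is a block scheme in which the nodes exchange short random tags. The tags make it unprofitable to use the box out of order.

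\section{Preliminaries}
\subsection{Notation}
All alphabets are finite and logarithms are to base $2$. We write $[n]=\{1,\dots,n\}$, $x_{\cK}=(x_i)_{i\in\cK}$, and $\mathbb{I}(\cdot)$ for an indicator. Two facts on types \cite{CK} are used. Given $\mathbf{v}$, at most $2^{nH_{\mQ}(X\mid V)}$ sequences $\mathbf{x}$ of length $n$ have joint type $\mQ$ with $\mathbf{v}$. If $(\mathbf{s},\mathbf{x})$ has type $\mQ$, then $\mP_{X\mid S}^{\otimes n}(\mathbf{x}\mid\mathbf{s})\le 2^{-nH_{\mQ}(X\mid S)}$ for every $\mP_{X\mid S}$.

\subsection{Non-signaling correlations with several rounds}\label{sec:boxes}
Each of $K$ parties uses a box in a finite sequence of \emph{rounds}. In round $r$ it submits a \emph{query} $u_r$ and obtains an \emph{answer} $a_r$. Let $\Omega$ be the set of all rounds. A \emph{prefix} is a set $T\subseteq\Omega$ consisting of an initial segment, possibly empty, of each party's rounds. Let $\partial T$ be the set of $r\notin T$ for which $T+r\triangleq T\cup\{r\}$ is a prefix, so $|\partial T|\le K$. A \emph{schedule} of $T$ is a linear order on $T$ that keeps each party's rounds in order.

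A conditional pmf $\mZ(a_\Omega\mid u_\Omega)$ is an \emph{NS box} if, for every prefix $T$, the marginal of $a_T$ depends on $u_\Omega$ only through $u_T$. This is the usual sequential definition \cite{Gallego}. It includes all entanglement-assisted strategies with local memory, and with one round per party it is the definition in \cite{YJ}. If queries are drawn along a schedule from conditional pmfs $\mathsf{F}_r(u_r\mid\text{earlier queries and answers})$, then $\mZ\prod_r\mathsf{F}_r$ is a pmf, as one sees by summing out the rounds from last to first.

For a function $f(u_T,a_T)\ge0$ and a schedule $\sigma=(r_1,\dots,r_q)$ of $T$, define
\begin{align}
\|f\|_\sigma\triangleq\max_{u_{r_1}}\sum_{a_{r_1}}\cdots\max_{u_{r_q}}\sum_{a_{r_q}}f(u_T,a_T).
\end{align}
Equivalently, $\|f\|_\sigma$ is the maximum of $\sum_{a_T}f$ over \emph{strategies}, which choose each query as a function of the earlier answers. This norm is monotone and subadditive, and an NS box has norm $1$. If queries and answers are tuples and $f,g$ involve disjoint components, then $\|fg\|_\sigma=\|f\|_\sigma\|g\|_\sigma$, each norm being taken over its own components.

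\section{Problem Formulation: Network with State}
A network $\mN=(\mN_{Y\mid XS},\mP_S)$ has nodes $i\in[K]$, with states $S=(S_i)_i$, inputs $X=(X_i)_i$ and outputs $Y=(Y_i)_i$. Any of the alphabets $\mathcal{S}_i,\mathcal{X}_i,\mathcal{Y}_i$ may be a singleton, and $\mathcal{S},\mathcal{X},\mathcal{Y}$ denote their products. Node $i$ is a \emph{transmitter} if $|\mathcal{Y}_i|=1$, and a \emph{listener} otherwise. A listener is a \emph{receiver} if $|\mathcal{X}_i|=|\mathcal{S}_i|=1$, and a \emph{transceiver} otherwise. State known at a receiver is treated as part of its output.

There are finitely many independent messages $W_m$, uniform on $[M_m]$. Each is \emph{held} by a nonempty set of nodes and \emph{wanted} by a disjoint nonempty set. Holding covers both being a source and having side information. A message with more than one holder is \emph{shared}. A node that wants some message is a \emph{decoder}. Receivers that want nothing play no role and are deleted.

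\subsection{Coding schemes}
A scheme of length $n$ is an NS box $\mZ$ with rounds $0,\dots,n$ at each node. In round $0$, node $i$ submits its own copy of each message that it holds, together with its whole state sequence $S_i^n$. In round $t\ge1$ it submits $Y_{i,t}$. The answer in round $t<n$ is $X_{i,t+1}$, and the answer in round $n$ is the tuple of estimates of the messages that it wants. The joint pmf of all variables is $\mathsf{E}\cdot\mZ$, where
\begin{align}\label{eq:E}
\mathsf{E}=\mathbb{I}(\text{all copies of each message agree})\prod_m\frac1{M_m}\prod_{t=1}^n\mP_S(s_t)\,\mN_{Y\mid XS}(y_t\mid x_t,s_t).
\end{align}
The probability that all estimates are correct is denoted by $\eta(\mZ)$.

\begin{remark}
A transmitter has trivial queries after round $0$, and a receiver has trivial answers before round $n$. Without transceivers, a scheme is therefore an ordinary one-round NS box, as in \cite{YJ,YJBC,YJMAC}.
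\end{remark}

\subsection{Capacity region and connectivity}
A sequence of schemes $\mZ_n$ has rate $R=(R_m)_m\ge0$ if $\liminf_n\frac1n\log M_m\ge R_m$ for all $m$. The capacity region $\cC^{\NS}(\mN)$ is the closure of the set of rates of sequences with $\eta(\mZ_n)\to1$.

Node $j$ \emph{reaches} node $k$ if $j=k$, or if classical codes can convey a message held only by $j$ to $k$ at some positive rate with vanishing maximal error probability. The other nodes may help. Let $\cA_k$ be the set of nodes that reach $k$. The network, with its messages, is \emph{connected} if the following hold.
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item Each message has a holder that reaches all nodes that want it.
\item Every transceiver, and every transmitter that holds a shared message, reaches every decoder.
\item If $|\mathcal{S}|>1$, then every transceiver, and every transmitter with $|\mathcal{S}_i|>1$, reaches every listener.
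\end{enumerate}

\begin{remark}
If the law of $Y_k$ depends on $x_j$ for some fixed inputs of the other nodes, then $j$ reaches $k$. Suppose that every node other than a receiver has at least two inputs, that every message is held by such a node, and that every decoder listens. Then the network is connected for all $\mN_{Y\mid XS}$ outside a closed set of measure zero. Moreover, a transmitter without state or shared messages is constrained only by (C1), so interference channels with missing cross links are covered.
\end{remark}

\subsection{Results: NS-assisted capacity region}
Let $\pi=(L_1,\dots,L_p)$ be an ordered partition of $[K]$ into nonempty \emph{layers}. The subscripts $<h$, $\le h$ and $>h$ refer to unions of layers. Let $\cM_\pi$ be the set of messages that are wanted by some node lying in a strictly earlier layer than all of their holders. For a pmf $\mQ$ of $(S,X,Y)$, define
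\begin{align}
I_\pi(\mQ)&\triangleq H(X\mid S)-\sum_{h=1}^pH(X_{L_h}\mid S_{\le h},X_{<h},Y_{<h})\label{eq:I1}\\
&=\sum_{h=1}^pI(X_{L_h};Y_{<h}\mid S_{\le h},X_{<h})-\sum_{h=1}^pI(X_{L_h};S_{>h}\mid S_{\le h},X_{<h})\label{eq:I2}\\
&=\sum_{h=1}^p\big[H(S_{L_h}\mid V_{<h})+H(Y_{L_h}\mid V_{<h},S_{L_h},X_{L_h})\big]-H(S)-H(Y\mid X,S),\label{eq:I3}
\end{align}
where $V_{<h}=(S_{<h},X_{<h},Y_{<h})$. The last two forms follow from the chain rule for $H(X\mid S)$ and for $H(S,X,Y)$, respectively. Without state, \eqref{eq:I2} is the directed information that appears in \cite{KK}.

Let $\Pin$ be the polytope of conditional pmfs $\mP=\mP_{X\mid S}$ whose marginal on the transmitters' inputs depends only on the transmitters' states, and is a one-round NS box with queries $s_i$ and answers $x_i$. Without state, $\Pin$ contains every $\mP_X$. Let $\cN_\pi$ be the set of channels $\mN'_{Y\mid XS}$ such that
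\begin{align}
\mN'(y_{\cA_k}\mid x,s)=\mN(y_{\cA_k}\mid x,s)\qquad\text{for all }k\notin L_p.
\end{align}
Finally, let
\begin{align}\label{eq:R}
\cR(\mN)\triangleq\bigcup_{\mP\in\Pin}\Big\{R\ge0:\ \sum_{m\in\cM_\pi}R_m\le\min_{\mN'\in\cN_\pi}I_\pi(\mP_S\mP\mN')\ \text{ for all }\pi\Big\}.
\end{align}
Partitions with $\cM_\pi=\emptyset$ are included. They limit how strongly the input of a transceiver may depend on the states of other nodes.

\begin{theorem}[Capacity region]\label{thm:main}
For every connected network, $\cC^{\NS}(\mN)=\cR(\mN)$.
\end{theorem}

\noindent The converse is proved in Appendix \ref{app:converse} and achievability in Appendix \ref{app:ach}. Achievability rests on the next lemma, proved in Appendix \ref{app:complete}.

\begin{lemma}[Completion]\label{lem:complete}
Let a function $\mG_T(a_T\mid u_T)\ge0$ be given for every prefix $T$, with $\mG_\emptyset=1$. For $r\in\partial T$ put
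\begin{align}
\Delta_{T,r}(u_T,a_T)\triangleq\max_{u_r}\Big|\sum_{a_r}\mG_{T+r}-\mG_T\Big|.
\end{align}
Suppose that $\|\Delta_{T,r}\|_\sigma\le\varepsilon$ for all $T$, all $r\in\partial T$ and all schedules $\sigma$ of $T$. Then there is an NS box $\mZ$ with $\mZ\ge\mG_\Omega/(1+C\varepsilon)$ pointwise, where $C$ depends only on $K$ and $|\Omega|$.
\end{lemma}

\noindent({\it Proof sketch for achievability}): Use $B$ blocks of length $n$. An ideal box draws the inputs from $\mP$. It gives a listener its next input, or finally its messages, only if what that node has submitted is typical and it can quote random tags issued to the nodes that reach it. By Lemma \ref{lem:complete}, it suffices to show that no schedule can exploit this box. A schedule that extracts some messages before their holders have started gains a factor $2^{nB\rho}$ in norm, where $\rho$ is their total rate. In all but $K^2+K$ blocks, however, the schedule induces an ordered partition $\pi$, and typicality costs a factor of about $2^{-nI_\pi}\le2^{-n\rho}$. The net gain is $2^{O(n)}$ uniformly in $B$. Tags of $O(n)$ bits cancel it, and their rate vanishes as $B\to\infty$.

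\subsection{Results: Particular networks}
Corollaries \ref{cor:IC}--\ref{cor:cut} are proved in Appendix \ref{app:cor}. In the first three, the transmitter of each message is assumed to reach its receiver. In the first two, $\min_{\mN'}$ ranges over channels with the same marginal as $\mN$ at every receiver, and $Y'$ is the output of $\mN'$.

\begin{corollary}[Interference channel]\label{cor:IC}
For an interference channel without state and with any number of users, $R\in\cC^{\NS}$ iff there is a joint input pmf such that, for every sequence $k_1,\dots,k_q$ of distinct users, with $\cK$ the set of remaining users,
\begin{align}
\sum_{j=1}^qR_{k_j}\le\min_{\mN'}\sum_{j=1}^qI\big(X_{k_j};Y'_{k_1},\dots,Y'_{k_j}\mid X_{k_1},\dots,X_{k_{j-1}},X_{\cK}\big).
\end{align}
\end{corollary}
\noindent Inequalities of this form, with conditionally independent inputs, are classical outer bounds \cite{Tuninetti}.

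\begin{example}
Let $X_k=(\alpha_k,\beta_k)\in\{0,1\}^2$, $Y_1=(\alpha_1,\beta_1\oplus\alpha_2)$ and $Y_2=(\alpha_2,\beta_2\oplus\alpha_1)$. The classical sum capacity is $2$ \cite{EC}. With uniform inputs, Corollary \ref{cor:IC} reads $R_1,R_2\le2$ and $R_1+R_2\le3$. NS assistance therefore achieves sum rate $3$.
\end{example}

Next consider a BC in which User $k$ wants $W_k$ and holds an arbitrary set of the other messages. A set of users is \emph{acyclic} if it can be ordered so that no user holds the message of a later one.

\begin{corollary}[BC with state and side information]\label{cor:BC}
With non-causal CSIT, $R\in\cC^{\NS}$ iff there is a $\mP_{X\mid S}$ such that
\begin{align}
\sum_{k\in\cK}R_k\le\min_{\mN'}I(X;Y'_{\cK}\mid S)\qquad\text{for every acyclic }\cK.
\end{align}
In particular, for index coding over a noiseless link of one bit per use, the region is given by $\sum_{k\in\cK}R_k\le1$ for all acyclic $\cK$.
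\end{corollary}
\noindent This solves the side information problem proposed in \cite{YJ}. The acyclic subgraph bound of \cite{BBJK} is always tight with NS assistance. For instance, when five users on a cycle hold the messages of their two neighbors, the symmetric capacity rises from the classical $2/5$ \cite{BKL} to $1/2$.

\begin{corollary}[MAC with distributed CSIT]\label{cor:MAC}
If Transmitter $i\in\{1,2\}$ knows $S_i$ non-causally and $S=(S_1,S_2)$, then $\cC^{\NS}$ is the union, over bipartite NS boxes $\mP_{X_1X_2\mid S_1S_2}$, of the rate pairs satisfying, for both choices of $\{i,j\}=\{1,2\}$,
\begin{align}
R_j\le I(X_j;Y\mid X_i,S),\qquad R_1+R_2\le I(X_i;Y\mid S_i)+I(X_j;Y\mid X_i,S).
\end{align}
\end{corollary}
\noindent The region in Corollary \ref{cor:BC} is unchanged when $S$ is revealed to the users, so virtual signaling persists with one transmitter. It does not persist with two.

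\begin{example}[Failure of virtual signaling]
Let $S_1$ be trivial, let $S_2$ be a uniform bit, and let $Y=(Z,X_2)$, where $Z=X_1\oplus S_2$ and the inputs are binary. Under any NS box $X_1$ is independent of $S_2$, hence of $Z$. So $R_1+R_2\le I(X_1;X_2\mid Z)+H(X_2\mid X_1,Z)=H(X_2\mid Z)\le1$. If the receiver is given $S_2$, the sum capacity is $2$.
\end{example}

\begin{corollary}[Relay and two-way channels]\label{cor:cut}
Consider a network without state whose only decoder $d$ is reached by all nodes. Then $R\in\cC^{\NS}$ iff there is a $\mP_X$ such that, for every $\cK\subseteq[K]\setminus\{d\}$, the messages held only within $\cK$ have total rate at most $I(X_{\cK};Y_{\cK^c}\mid X_{\cK^c})$. In particular, a relay channel whose source and relay reach the destination has
\begin{align}
C^{\NS}=\max_{\mP_{XX_{\mathrm r}}}\min\big\{I(X,X_{\mathrm r};Y),\ I(X;Y,Y_{\mathrm r}\mid X_{\mathrm r})\big\}.
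\end{align}
For a two-way channel without state whose terminals reach each other, $\cC^{\NS}$ is Shannon's outer bound: $R_1\le I(X_1;Y_2\mid X_2)$ and $R_2\le I(X_2;Y_1\mid X_1)$ for some $\mP_{X_1X_2}$.
\end{corollary}

\section{Extension: Networks that Need Not Be Connected}
Allowing all input distributions in \eqref{eq:R} and keeping the true channel gives
\begin{align}
\cR^+(\mN)\triangleq\bigcup_{\mP_{X\mid S}}\Big\{R\ge0:\ \sum_{m\in\cM_\pi}R_m\le I_\pi(\mP_S\mP_{X\mid S}\mN_{Y\mid XS})\ \text{ for all }\pi\Big\}.
\end{align}
This region has an exact operational meaning, with no hypothesis on the network.

\begin{theorem}[Subexponential success]\label{thm:sub}
For every network, $R\in\cR^+(\mN)$ iff some sequence of NS-assisted schemes of rate $R$ has $\frac1n\log\eta(\mZ_n)\to0$.
\end{theorem}

\noindent The proof is in Appendices \ref{app:converse} and \ref{app:ach}. For vanishing error, one might hope that \eqref{eq:R}, which already accounts for who reaches whom, is the answer for all networks. It is not.

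\begin{theorem}[Role of connectivity]\label{thm:general}
For every network without state or shared messages that satisfies {\rm(C1)},
\begin{align}
\cR(\mN)\subseteq\cC^{\NS}(\mN)\subseteq\cR^+(\mN).
\end{align}
Each of the two inclusions is strict for some such network.
\end{theorem}

\noindent The proof is in Appendix \ref{app:general}. The two bounds meet for network coding on an arbitrary directed graph (see Appendix \ref{app:cor}).

\begin{corollary}[Independent links]\label{cor:wired}
Let the network consist of independent point to point channels $e$ with capacities $C_e$, and let each message have one holder, which reaches the nodes that want it. Then $R\in\cC^{\NS}$ iff, for every $\pi$, the sum $\sum_{m\in\cM_\pi}R_m$ is at most the total capacity of the links that go from a layer of $\pi$ to a strictly earlier layer.
\end{corollary}

\section{Conclusion}
With NS assistance, one family of inequalities describes the capacity region of all connected networks. Three questions are left open. The first is the vanishing-error region without connectivity. In the example behind Theorem \ref{thm:general}, two transceivers that cannot reach each other coordinate their inputs through the joint law of their outputs, and a general formula must account for this. The second is the corresponding theorem for causal state information, which is known for one transmitter and one receiver \cite{YJcausal}. The third is how much of the gain in index coding, relaying or interference can be obtained from entanglement.

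\appendix
\section{Proofs of the Converses in Theorems \ref{thm:main} and \ref{thm:sub}}\label{app:converse}
We compare the network with a broken one, in the spirit of \cite{Matthews,YJ}, after conditioning on success, as in \cite{TW}.

\begin{lemma}\label{lem:converse}
Run a scheme of length $n$ over a network $(\mN',\mP_S)$. Fix $\pi$, and let $\mathcal{G}$ be an event of probability $\eta>0$ on which all decoders outside $L_p$ are correct. Let $\mQ$ be the average over $t\in[n]$ of the law of $(S_t,X_t,Y_t)$ given $\mathcal{G}$. Then
\begin{align}
\frac1n\sum_{m\in\cM_\pi}\log M_m+\KL(\mQ\,\|\,\mP_S\mQ_{X\mid S}\mN')\le I_\pi(\mQ)+\frac1n\log\frac1\eta.
\end{align}
\end{lemma}
\begin{proof}
Let $\tilde{\mQ}$ be the law of all queries and answers given $\mathcal{G}$. Then $\tilde{\mQ}\le\mathsf{E}\mZ/\eta$, with $\mathsf{E}$ as in \eqref{eq:E} for $\mN'$. Schedule all rounds of $L_1$ first, then all rounds of $L_2$, and so on, ordering the rounds within a layer by their time index. Let $\mathsf{F}_r$ be the conditional law under $\tilde{\mQ}$ of the query $U_r$ given its past in this schedule. Since $\mZ\prod_r\mathsf{F}_r$ is a pmf,
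\begin{align}\label{eq:KL}
0\le\KL\Big(\tilde{\mQ}\,\Big\|\,\mZ\prod_r\mathsf{F}_r\Big)\le\log\frac1\eta+\mathbb{E}_{\tilde{\mQ}}\log\mathsf{E}+\sum_rH_{\tilde{\mQ}}(U_r\mid\text{past}).
\end{align}
By \eqref{eq:E},
\begin{align}
-\mathbb{E}_{\tilde{\mQ}}\log\mathsf{E}=\sum_m\log M_m+n\big[H_{\mQ}(S)+H_{\mQ}(Y\mid X,S)+\KL(\mQ\,\|\,\mP_S\mQ_{X\mid S}\mN')\big].
\end{align}
Now bound the last sum in \eqref{eq:KL}. Only the first copy of $W_m$ contributes, and by at most $\log M_m$. If $m\in\cM_\pi$ it contributes nothing, because a correct estimate lies in its past. The states of layer $h$ are submitted after all rounds of the earlier layers, so they contribute at most
\begin{align}
H_{\tilde{\mQ}}(S^n_{L_h}\mid V^n_{<h})\le\sum_tH_{\tilde{\mQ}}(S_{L_h,t}\mid V_{<h,t})\le nH_{\mQ}(S_{L_h}\mid V_{<h}).
\end{align}
The outputs $Y_{L_h,t}$ are submitted after $V_{<h,t}$, $S_{L_h,t}$ and $X_{L_h,t}$ have appeared. In the same way, they contribute at most $nH_{\mQ}(Y_{L_h}\mid V_{<h},S_{L_h},X_{L_h})$ in total. The lemma follows from \eqref{eq:I3}.
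\end{proof}

\noindent\emph{Converse of Theorem \ref{thm:sub}.} Apply Lemma \ref{lem:converse} to $\mZ_n$ over the true network, with $\mathcal{G}$ the event of success. The resulting $\mQ_n$ does not depend on $\pi$. The partition with one layer has $I_\pi=0$, so the divergence tends to $0$. By compactness and Pinsker's inequality, $\mQ_n\to\mP_S\mP\mN_{Y\mid XS}$ along a subsequence, for some $\mP$. Continuity of $I_\pi$ gives $R\in\cR^+$.\hfill$\square$

\medskip
\noindent\emph{Converse of Theorem \ref{thm:main}.} Let $\mZ_n$ have rate $R$ and $\eta(\mZ_n)\to1$. The transmitters submit nothing after round $0$. Given the messages and states, their inputs therefore follow the marginal of $\mZ_n$ on their own rounds. Fix $t$, draw the messages and the state letters at times other than $t$ at random, and retain only the inputs at time $t$. This defines a one-round NS box for the transmitters, and so does its average over $t$. Hence the time-averaged law of $(S_t,X_t)$ is $\mP_S\mP_n$ for some $\mP_n\in\Pin$. Pass to a subsequence on which $\mP_n\to\mP\in\Pin$. Fix $\pi$ and $\mN'\in\cN_\pi$.

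Suppose first that some node outside $L_p$ is reached by all transceivers. Then $\mN'$ and $\mN$ have the same marginal on the transceivers' outputs. By (C2), this remains true if we adjoin the output of any one decoder $k\notin L_p$. Sum $\mathsf{E}\mZ$ over the estimates of all receivers other than $k$ (all receivers, if there is no such $k$). By the NS property the box then no longer depends on their outputs, which can be summed out of $\mathsf{E}$. Thus the law of $(S^n,X^n)$ and the error probability of $k$ are the same under $\mN'$ as under $\mN$. By the union bound, the event $\mathcal{G}$ that all decoders outside $L_p$ are correct has probability tending to $1$ under $\mN'$. So $\mQ_n\to\mP_S\mP\mN'$ in Lemma \ref{lem:converse}, and
\begin{align}\label{eq:goal}
\sum_{m\in\cM_\pi}R_m\le I_\pi(\mP_S\mP\mN').
\end{align}

Otherwise (C2) puts all decoders in $L_p$, so $\cM_\pi=\emptyset$. If there is no state, the second sum in \eqref{eq:I2} vanishes. If there is a state, (C3) shows that all nodes outside $L_p$ are transmitters, and that sum vanishes because $\mP\in\Pin$. In both cases $I_\pi\ge0$, which is \eqref{eq:goal}. Hence $R\in\cR$, and $\cR$ is closed because $\Pin$ is compact.\hfill$\square$

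\section{Proof of Lemma \ref{lem:complete}}\label{app:complete}
Define functions $\Phi_T(u_T,a_T)\ge0$ by downward recursion from $\Phi_\Omega=0$:
\begin{align}
\Phi_T\triangleq\sum_{r\in\partial T}\Big(\Delta_{T,r}+\max_{u_r}\sum_{a_r}\Phi_{T+r}\Big).
\end{align}
Unfolding the recursion and using subadditivity gives $\Phi_\emptyset\le\sum_{T,\sigma,r}\|\Delta_{T,r}\|_\sigma\le C'\varepsilon$, where $C'$ is the number of triples $(T,\sigma,r)$. For $\cJ\subseteq\partial T$, let $\Sigma_{\cJ}$ denote summation over $a_{\cJ}$ in the original answer alphabets. For all queries,
\begin{align}\label{eq:super}
\Delta_{T,r}\le\Phi_T,\qquad\Sigma_{\cJ}\Phi_{T\cup\cJ}\le\Phi_T.
\end{align}
Put $\kappa_T=2^{K(|\Omega|-|T|)}$ and $\Psi_T=\mG_T+\kappa_T\Phi_T$.

Add a new answer $\bot$ to every round. We build a box from the $\Psi_T$ by inclusion and exclusion, as in the Collins--Gisin parametrization \cite{CG}. For prefixes $T\subseteq T_0$ and ordinary answers $a_T$, define
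\begin{align}\label{eq:IE}
\tilde{\mZ}_{T_0}(a_T,\bot_{T_0\setminus T}\mid u_{T_0})\triangleq\sum_{\cJ\subseteq\partial T\cap T_0}(-1)^{|\cJ|}\,\Sigma_{\cJ}\Psi_{T\cup\cJ}.
\end{align}
Set $\tilde{\mZ}_{T_0}=0$ if the rounds with ordinary answers do not form a prefix.

\emph{Consistency.} For $r\in\partial T_0$, we claim that summing $\tilde{\mZ}_{T_0+r}$ over $a_r$, including $\bot$, gives $\tilde{\mZ}_{T_0}$. Let $T$ be the set of rounds of $T_0$ with ordinary answers. If $T$ is not a prefix, both sides vanish. If $T$ is a prefix and $r\notin\partial T$, only $a_r=\bot$ contributes, and the two formulas coincide. If $r\in\partial T$, the ordinary values of $a_r$ contribute
\begin{align}
\sum_{\cJ\subseteq\partial T\cap T_0}(-1)^{|\cJ|}\,\Sigma_{\cJ\cup\{r\}}\Psi_{T\cup\cJ\cup\{r\}}.
\end{align}
This cancels exactly the terms with $r\in\cJ$ in the contribution of $a_r=\bot$, and the claim follows. So the marginal of $\tilde{\mZ}_\Omega$ on any prefix $T_0$ is $\tilde{\mZ}_{T_0}$, which involves only $u_{T_0}$. The total mass is $\Psi_\emptyset=1+\kappa_\emptyset\Phi_\emptyset\le1+C\varepsilon$, where $C=2^{K|\Omega|}C'$.

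\emph{Positivity.} Take $T_0=\Omega$. For $T=\Omega$, \eqref{eq:IE} equals $\mG_\Omega\ge0$. For $T\ne\Omega$, fix $r\in\partial T$ and pair each $\cJ\not\ni r$ with $\cJ\cup\{r\}$. By \eqref{eq:super}, the $\mG$ terms of each pair sum to at most $\Sigma_{\cJ}\Delta_{T\cup\cJ,r}\le\Phi_T$ in absolute value. So the $\mG$ terms total at least $-2^{K-1}\Phi_T$. Among the $\Phi$ terms, $\cJ=\emptyset$ gives $\kappa_T\Phi_T$. At most $2^{K-1}$ of the others are negative, each of size at most $2^{-K}\kappa_T\Phi_T$. So the $\Phi$ terms total at least $\kappa_T\Phi_T/2\ge2^{K-1}\Phi_T$, and \eqref{eq:IE} is non-negative.

Thus $\tilde{\mZ}_\Omega/\Psi_\emptyset$ is an NS box that equals $\mG_\Omega/\Psi_\emptyset$ on ordinary answers. Let each party replace $\bot$ by a fixed ordinary answer. The result is the required $\mZ$.\hfill$\square$

\section{Proofs of Achievability in Theorems \ref{thm:main}, \ref{thm:sub} and \ref{thm:general}}\label{app:ach}
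We prove $\cR\subseteq\cC^{\NS}$ from the following two properties. They hold for connected networks, and also under the hypotheses of Theorem \ref{thm:general}.
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item Every node with a nontrivial state belongs to $\cA_k$ for every listener $k$.
\item Every decoder is a listener. Every message has a holder that is not a receiver, and all such holders belong to $\cA_k$ for each decoder $k$ that wants or holds the message.
\end{enumerate}
The operational meaning of $\cA_k$ is not used until Section \ref{sec:tags}. The construction therefore also applies to an arbitrary network if we declare all nodes to be transceivers and set $\cA_k=[K]$. Then (A1) and (A2) are automatic and $\cR$ becomes $\cR^+$. This will give Theorem \ref{thm:sub}.

Fix $R\in\cR$, a pmf $\mP\in\Pin$ that witnesses it, and a number of blocks $B$. The block length is $n$. Implied constants and polynomials may depend on $B$. Put
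\begin{align}
c=2+(K^2+K)\Big(\sum_mR_m+\log|\mathcal{X}|\Big),
\end{align}
which does not depend on $B$, and put $M_m=\lfloor2^{nBR_m}\rfloor$, $\Lambda_0=\lceil2^{cn}\rceil$ and $\Lambda_1=\dots=\Lambda_B=n$.

Call a pmf $\mQ$ of $(S,X,Y)$ \emph{$k$-typical} if its marginal on $(S,X,Y_{\cA_k})$ is within total variation distance $\delta$ of that of $\mP_S\mP\mN_{Y\mid XS}$. Choose $\delta>0$ so small that, for every $\pi$,
\begin{align}\label{eq:delta}
\mQ\text{ is $k$-typical for all }k\notin L_p\quad\Longrightarrow\quad I_\pi(\mQ)\ge\sum_{m\in\cM_\pi}R_m-\frac1B.
\end{align}
For $p=1$ this is trivial. For $p\ge2$ it is possible by compactness and continuity, because for $\delta=0$ any such $\mQ$ equals $\mP_S\mP\mN'$ with $\mN'\in\cN_\pi$. (Take $\mN'=\mN$ on pairs $(x,s)$ of probability zero.)

\subsection{The ideal box}
Node $i$ has rounds $\rc_{i,0},\ro_{i,0},\dots,\rc_{i,B},\ro_{i,B}$, called \emph{commit} and \emph{open} rounds. Bold letters denote blocks of length $n$.
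\begin{itemize}[leftmargin=*,itemsep=0pt]
\item The query in $\rc_{i,0}$ consists of the node's copies of its messages and its states $\mathbf{s}_i(1),\dots,\mathbf{s}_i(B)$. For $b\ge1$, the query in $\rc_{i,b}$ is $\mathbf{y}_i(b)$. The answer in $\rc_{i,b}$ is a \emph{tag} $\tau_{i,b}\in[\Lambda_b]$.
\item The query in $\ro_{i,b}$ is a \emph{report} in $[\Lambda_b]$ of $\tau_{j,b}$, for each $j\in\cA_i\setminus\{i\}$. The answer is either a failure symbol $*$, or else the block $\mathbf{x}_i(b+1)$ if $b<B$ and the (possibly empty) tuple of estimates if $b=B$.
\end{itemize}
For a prefix $T$ and queries $u_T$, perform the following experiment. Replace the states and outputs that were not submitted by fixed symbols. Independently, draw uniform tags for the commit rounds in $T$, and draw $\mathbf{X}(b)\sim\mP^{\otimes n}(\cdot\mid\mathbf{s}(b))$ for all nodes and all $b\in[B]$. The open rounds of a transmitter always \emph{pass}. For a listener $i$, the round $\ro_{i,b}\in T$ passes if the following tests are met.
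\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item For each $j\in\cA_i\setminus\{i\}$, we have $\rc_{j,b}\in T$ and the report equals $\tau_{j,b}$.
\item If $b=0$ and $i$ is a decoder, then for each message that $i$ wants or holds, the copies submitted by the nodes in $\cA_i$ agree.
\item If $b\ge1$, then $\ro_{i,b-1}$ passes and the type of $(\mathbf{s}(b),\mathbf{X}(b),\mathbf{y}(b))$ is $i$-typical.
\end{enumerate}
A passing round answers $\mathbf{X}_i(b+1)$ if $b<B$. If $b=B$, it answers with the values agreed in (T2) for the wanted messages. All other open rounds answer $*$. Let $\mG_T(a_T\mid u_T)$ be the law of the answers.

\subsection{Bounds on the norms}
\begin{lemma}\label{lem:norm}
For every prefix $T$ and schedule $\sigma$ of $T$, $\|\mG_T\|_\sigma=O(1)$. If $\sigma$ ends with a commit round, and $\chi$ is the indicator that its tag equals one of the earlier reports of that tag, then $\|\chi\mG_T\|_\sigma=O(1/n)$.
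\end{lemma}
\begin{proof}
The set of passing rounds can be read from the answers and has $O(1)$ possible values. By subadditivity we may fix it. Let $\cO_b$ be the set of nodes $i$ for which $\ro_{i,b}$ is in $T$ and passes, so $\cO_0\supseteq\dots\supseteq\cO_B$. Dropping the requirement that the other rounds fail their tests gives
\begin{align}\label{eq:factor}
\mG_T\le f_{\mathrm{tag}}\,f_{\mathrm{msg}}\prod_{b=1}^Bf_b.
\end{align}
Here $f_{\mathrm{tag}}$ is the uniform pmf of the tags times the indicator of (T1) for the passing rounds. The factor $f_{\mathrm{msg}}$ is the indicator that (T2) holds for the decoders in $\cO_0$ and that the decoders in $\cO_B$ output the agreed values. Finally,
\begin{align}
f_b=\sum_{\mathbf{x}_i(b):\,i\notin\cO_{b-1}}\mP^{\otimes n}(\mathbf{x}(b)\mid\mathbf{s}(b))\ \mathbb{I}\big(\text{block $b$ is $i$-typical for all listeners }i\in\cO_b\big).
\end{align}
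The factors in \eqref{eq:factor} involve disjoint components, so their norms multiply.

Call $\sigma$ \emph{early} if some passing $\ro_{i,0}$ precedes $\rc_{j,0}$ for some $j\in\cA_i$. Under any strategy, the sum of $f_{\mathrm{tag}}$ is the probability that uniform tags match the required reports. Hence
\begin{align}\label{eq:tag}
\|f_{\mathrm{tag}}\|_\sigma\le1,\qquad\|\chi f_{\mathrm{tag}}\|_\sigma\le K/n,\qquad\|f_{\mathrm{tag}}\|_\sigma\le2^{-cn}\ \text{ if $\sigma$ is early}.
\end{align}
Both assertions of the lemma follow from \eqref{eq:tag} once we show that
\begin{align}\label{eq:claim}
\|f_{\mathrm{msg}}\|_\sigma\prod_b\|f_b\|_\sigma\le\begin{cases}1,&\sigma\text{ not early},\\ \poly(n)\,2^{(c-1)n},&\sigma\text{ early}.\end{cases}
\end{align}

\emph{Messages.} Consider the copies and estimates of $W_m$ that occur in $f_{\mathrm{msg}}$. By (A2), each decoder's condition on them involves the copy of one fixed holder that is not a receiver. The conditions therefore say that all these variables are equal. Call $m$ \emph{free} if the first of them in $\sigma$ is an estimate. The indicator that they are equal has norm $M_m$ if $m$ is free, and $1$ otherwise. So
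\begin{align}\label{eq:msg}
\|f_{\mathrm{msg}}\|_\sigma\le2^{nB\rho},\qquad\rho\triangleq\sum_{m\text{ free}}R_m.
\end{align}
If $m$ is free, then some $k\in\cO_B$ wants $m$ and
\begin{align}\label{eq:free}
\ro_{k,B}\text{ precedes }\rc_{j,0}\text{ for every holder $j$ of $m$ that is not a receiver or lies in }\cO_0.
\end{align}
Indeed, the copies of holders that are not receivers occur in the test of $k$, and a receiver in $\cO_0$ is a decoder whose copy occurs in its own test. In particular, free messages exist only if $\sigma$ is early.

\emph{Schedules that are not early.} Here $\rho=0$. Drop the indicator from $f_b$ and fix a strategy. By (A1), every block $\mathbf{x}_i(b)$ released before the last submission of a nontrivial state belongs to a transmitter. These blocks determine $\mathbf{s}(b)$. Summing over the later blocks leaves the marginal of $\mP^{\otimes n}$ on a set of transmitters. This is an NS box whose queries are their own states, so its sum is $1$. Thus $\|f_b\|_\sigma\le1$, which proves the first case of \eqref{eq:claim}.

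\emph{Early schedules.} Divide $\sigma$ into \emph{epochs} by cutting it immediately after each $\rc_{j,0}$. Call block $b$ \emph{regular} if $\cO_b=\cO_{b-1}$ and, for each $i\in\cO_b$, the rounds $\ro_{i,b-1}$ and $\rc_{i,b}$ lie in the same epoch. The sets $\cO_b$ shrink at most $K$ times, and each of the at most $K$ cuts separates at most one such pair per node. So at most $K^2+K$ blocks are irregular. For them we use $\|f_b\|_\sigma\le|\mathcal{X}|^n$, which holds because $f_b\le1$. We claim that for a regular block,
\begin{align}\label{eq:regular}
\|f_b\|_\sigma\le\poly(n)\,2^{-n(\rho-1/B)}.
\end{align}
Together with \eqref{eq:msg} and the choice of $c$, this gives the second case of \eqref{eq:claim}.

If $\cO_b$ contains only transmitters, then $\rho=0$ and $f_b$ is an NS box, so \eqref{eq:regular} holds. Assume that $\cO_b$ contains a listener. Group the nodes of $\cO_b$ into layers according to the epoch of $\ro_{i,b-1}$, in the order of the epochs. Append $[K]\setminus\cO_b$ as a last layer if it is nonempty. Call the resulting partition $\pi$. By \eqref{eq:free} and the placement of the cuts, every free message belongs to $\cM_\pi$.

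Fix a strategy for $f_b$ and suppress the block index. The sum to be bounded runs over full arrays $\mathbf{x}$. Each array determines $(\mathbf{s},\mathbf{y})$ through the strategy, and hence a joint type $\mQ$. For each $h$,
\begin{align}\label{eq:determined}
(\mathbf{s}_{\le h},\mathbf{y}_{<h})\text{ is a function of }\mathbf{x}_{<h}.
\end{align}
For a layer that comes from an epoch, these queries are all made in earlier epochs, and the blocks released in those epochs are exactly $\mathbf{x}_{<h}$. For the appended layer, $\mathbf{x}_{<h}$ comprises all released blocks. By \eqref{eq:determined}, the arrays that produce a given $\mQ$ can be counted layer by layer, and there are at most
\begin{align}
\prod_h2^{nH_{\mQ}(X_{L_h}\mid S_{\le h},X_{<h},Y_{<h})}
\end{align}
of them. Each has weight at most $2^{-nH_{\mQ}(X\mid S)}$. By \eqref{eq:I1}, their total weight is at most $2^{-nI_\pi(\mQ)}$.

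The indicator in $f_b$ makes $\mQ$ $k$-typical for every listener $k\in\cO_b$. It is then $k$-typical for every transmitter $k$ too, since that condition involves only $(S,X)$. All nodes outside the last layer lie in $\cO_b$, so \eqref{eq:delta} gives $I_\pi(\mQ)\ge\rho-1/B$. There are polynomially many types, and \eqref{eq:regular} follows.
\end{proof}

\subsection{Completing the box}
We verify the hypothesis of Lemma \ref{lem:complete}. Adding an open round $r$ to $T$ changes neither the law of $\mathbf{X}$ nor any other test. So $\Delta_{T,r}=0$ for open rounds.

Let $r=\rc_{j,b}$, and let $\Theta$ be the set of values reported for $\tau_{j,b}$ in $u_T$, so $|\Theta|\le K$. We claim that
\begin{align}\label{eq:miss}
\mG_{T+r}(a_T,\tau\mid u_T,u_r)=\mG_T(a_T\mid u_T)/\Lambda_b\qquad\text{for }\tau\notin\Theta.
\end{align}
For such a tag, every $\ro_{i,b}\in T$ with $j\in\cA_i$ fails (T1) in both experiments, and the later open rounds of node $i$ fail too. No other test or answer consults $u_r$, except through the law of $\mathbf{X}$. That law can change only if $b=0$ and $j$ has a nontrivial state. In that case (A1) shows that all open rounds of listeners fail. Only transmitters other than $j$ then receive blocks, and the joint law of those blocks does not depend on $\mathbf{s}_j$ because $\mP\in\Pin$. This proves \eqref{eq:miss}. Consequently
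\begin{align}
\Delta_{T,r}\le\frac Kn\,\mG_T+\max_{u_r}\sum_{\tau\in\Theta}\mG_{T+r}.
\end{align}
Apply Lemma \ref{lem:norm} to $\sigma$, and to $\sigma$ followed by $r$. It gives $\|\Delta_{T,r}\|_\sigma=O(1/n)$. The number of rounds, $2K(B+1)$, does not depend on $n$. Lemma \ref{lem:complete} therefore yields an NS box
\begin{align}\label{eq:Z}
\mZ\ge(1-O(1/n))\,\mG_\Omega.
\end{align}

\subsection{Using the box}\label{sec:tags}
Suppose for now that each tag $\tau_{j,b}$ is delivered for free to every node $i$ with $j\in\cA_i$. For $b=0,\dots,B$, all nodes commit, the tags are delivered, and all nodes open with truthful reports. If $b<B$, they then transmit block $b+1$, treating $*$ as a fixed word. The law of the transcript is $\mZ$ times a non-negative factor that describes the messages, states, channel and reports.

Restrict to transcripts that contain no $*$ and have correct estimates, and apply \eqref{eq:Z}. With $\mG_\Omega$ in place of $\mZ$, the total weight of these transcripts is the probability that $B$ blocks drawn i.i.d.\ from $\mP_S\mP\mN_{Y\mid XS}$ are $i$-typical for all listeners $i$. This tends to $1$ by the law of large numbers. Hence the probability of success with free tags tends to $1$.

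\emph{Theorems \ref{thm:main} and \ref{thm:general}.} Deliver the tags one at a time, between the blocks, with the classical codes provided by the definition of $\cA_i$. Use codes of length proportional to $cn$ for $b=0$, and of length $\lceil\sqrt n\rceil$ for $b\ge1$. For large $n$ this takes at most $c'n$ channel uses, where $c'$ does not depend on $B$. The run agrees with the one using free tags unless a tag is decoded incorrectly, which has vanishing probability. Each node uses the box at fixed times, with queries computed from its own observations so far. The whole procedure is thus an NS-assisted scheme. After padding the length, it achieves rate $RB/(B+c')$. Letting $B\to\infty$ gives $R\in\cC^{\NS}$.

\emph{Theorem \ref{thm:sub}.} Take $\cA_k=[K]$ and $R\in\cR^+$, and let the nodes guess their reports uniformly at random. Every transcript of the run with free tags keeps at least a fraction $(\Lambda_0n^B)^{-K^2}$ of its probability. For large $n$, this is a scheme of length $nB$ with message sizes $M_m$ and probability of success at least $2^{-(K^2c+1)n}$. Its exponent per channel use is at most $(K^2c+1)/B$. Let $B$ tend to infinity slowly enough with the total length.\hfill$\square$

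\section{Proof of Theorem \ref{thm:general}}\label{app:general}
The first inclusion was proved in Appendix \ref{app:ach}. The second follows from Theorem \ref{thm:sub}, since $\cR^+$ is closed.

For strictness of the second, take a BC with private messages whose two users see a binary input through independent erasure channels with erasure probability $1/2$. Coupling the erasures so that they coincide shows that $R_1+R_2\le1/2$ on $\cR$, which equals $\cC^{\NS}$ by Theorem \ref{thm:main}. With a uniform input, $(3/8,3/8)\in\cR^+$.

For strictness of the first, take nodes $0,1,2,3$. Node $0$ is a transmitter with input $X_0=(\alpha,\beta,\gamma)\in\{0,1\}^3$. Nodes $1$ and $2$ have binary inputs $X_1,X_2$. Each observes $\alpha$ without noise, and observes $\beta$ through its own independent erasure channel with erasure probability $1/2$. Node $3$ is a receiver. It observes $\gamma$ if $X_1\oplus X_2=\alpha$, and a fresh uniform bit otherwise. Node $0$ holds a message $W$ of rate $R$, wanted by nodes $1$ and $2$, and a message $W'$ of rate $R'$, wanted by node $3$. Condition (C1) holds, and $\cA_1=\{0,1\}$, $\cA_2=\{0,2\}$.

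\emph{The pair $(R,R')=(3/4,1)$ is not in $\cR$.} The partition $(\{3\},\{0,1,2\})$ gives
\begin{align}
R'\le I(X;Y_3)\le1-\Pr(X_1\oplus X_2\ne\alpha).
\end{align}
So $R'=1$ forces $\alpha=X_1\oplus X_2$. For $\pi=(\{1,2\},\{0,3\})$, the set $\cN_\pi$ contains the channel with identical erasures. Hence $R\le I(X_0;Y_1',Y_2'\mid X_1,X_2)=\frac12H(\beta\mid X_1,X_2)\le\frac12$.

\emph{The pair $(3/4,1)$ is in $\cC^{\NS}$.} Use $B$ blocks of length $n$, and split $W$ into $B-1$ parts of $\lfloor n(3/4-\epsilon)\rfloor$ bits each. Together, nodes $1$ and $2$ see $\beta$ through an erasure channel with erasure probability $1/4$. In block $b<B$, node $0$ sends part $b$ on $\beta$ with a good code for that channel. In block $b+1$ it sends the same part uncoded on $\alpha$, padded with zeros, so both nodes learn it.

Before block $b+1$, nodes $1$ and $2$ submit their erased words from block $b$ to a bipartite box. The box returns two uniform strings whose XOR is the padded output of the joint decoder. Each string alone is uniform, so the box is NS (cf.\ \cite{vanDam}). The nodes transmit these strings in block $b+1$. In block $1$, set $\alpha=X_1=X_2=0$. With probability tending to $1$, we have $X_1\oplus X_2=\alpha$ at all times, and $\gamma$ carries $W'$ to node $3$ at rate $1$. Let $B\to\infty$ and $\epsilon\to0$.\hfill$\square$

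\section{Proofs of Corollaries \ref{cor:IC}--\ref{cor:wired}}\label{app:cor}
The networks in Corollaries \ref{cor:IC}--\ref{cor:cut} are connected. The first three have no transceivers. In that case the second sum in \eqref{eq:I2} vanishes, and $Y_{\cA_k}=Y_k$. Since the outputs of the last layer do not occur in $I_\pi$, the minimum over $\cN_\pi$ equals the minimum over channels with the correct marginal at every receiver.

\emph{Corollary \ref{cor:IC}.} Split each layer into singletons, transmitters first. This preserves $I_\pi$ and does not shrink $\cM_\pi$. Exchanging two adjacent transmitters, or two adjacent receivers, preserves $I_\pi$. Moving a transmitter ahead of an adjacent receiver cannot increase it, by \eqref{eq:I1}. For the users outside $\cM_\pi$, move their transmitters to the front and their receivers to the end. Then delay each remaining receiver until it immediately precedes its own transmitter. These moves preserve $\cM_\pi$, and the resulting orders give exactly the stated inequalities.

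\emph{Corollary \ref{cor:BC}.} If $\cK'$ is the set of users in layers before the transmitter, then $I_\pi=I(X;Y'_{\cK'}\mid S)$, and $\cM_\pi$ is an acyclic subset of $\cK'$. So the stated inequalities imply those in \eqref{eq:R}. Conversely, list an acyclic set $\cK$ in its acyclic order, one user per layer, and put all other nodes in a last layer. Then $\cM_\pi=\cK'=\cK$.

\emph{Corollary \ref{cor:MAC}.} Let $d$ be the receiver. The partitions $(i,d,j)$ and $(\{i,d\},j)$ give the bound on $R_j$, and $(d,i,j)$ gives the bound on the sum. The partition $(d,\{1,2\})$ gives a weaker bound, because $H(X\mid S,Y)\le H(X_i\mid S_i,Y)+H(X_j\mid S,X_i,Y)$. All other partitions have $\cM_\pi=\emptyset$ and $I_\pi\ge0$.

\emph{Corollary \ref{cor:cut}.} Let $d\in L_g$. If $g=p$, the inequality for $\pi$ is vacuous. Otherwise $\cN_\pi=\{\mN\}$, because $\cA_d=[K]$. Let $\cK$ be the union of the layers after $L_g$. Then $\cM_\pi$ is the set of messages held only within $\cK$, and by \eqref{eq:I2},
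\begin{align}
I_\pi\ge\sum_{h>g}I(X_{L_h};Y_{\cK^c}\mid X_{<h})=I(X_{\cK};Y_{\cK^c}\mid X_{\cK^c}),
\end{align}
with equality for $\pi=(\cK^c,\cK)$. For the two-way channel, the two partitions with $p=2$ have $\cN_\pi=\{\mN\}$ and give the two stated inequalities.

\emph{Corollary \ref{cor:wired}.} Call a link \emph{backward} if it goes to a strictly earlier layer. In \eqref{eq:I3}, $H(Y\mid X)=\sum_eH(Y_e\mid X_e)$. The output of a link contributes to the sum over $h$ at most $H(Y_e)$ if the link is backward, and at most $H(Y_e\mid X_e)$ otherwise. Hence $I_\pi\le\sum_{e\text{ backward}}C_e$ for the true channel and any input pmf, and $\cR^+$ lies in the stated region.

Conversely, give the links independent capacity-achieving inputs. The head of a backward link is not in the last layer, so every $\mN'\in\cN_\pi$ preserves the law of $(X_e,Y_e)$ on that link. By \eqref{eq:I1},
\begin{align}
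I_\pi\ge\sum_eH(X_e)-\sum_{e\text{ backward}}H(X_e\mid Y_e)-\sum_{e\text{ not backward}}H(X_e)=\sum_{e\text{ backward}}C_e.
\end{align}
So the stated region lies in $\cR$, and Theorem \ref{thm:general} completes the proof.\hfill$\square$

\end{document}
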